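\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\spn}{span}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Os}{O^{*}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On Unbounded Subset Sum with Large Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of writing an integer $b$ as a nonnegative integer combination of given integers $0<a_1<\dots<a_n$, all encoded in binary.
By a theorem of Erd\H{o}s and Graham (Acta Arithmetica~1972), such a representation exists as soon as $\gcd(a_1,\dots,a_n)=1$ and $b\ge 2a_n^2/n$.
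We show that it can then be found in polynomial time, which closes the gap between that theorem and the algorithm of Aggarwal, Joux, Santha, and W\k{e}grzycki (2024).
More generally, we give a deterministic algorithm that solves every instance in time $1+a_1a_n/b$, up to a factor polynomial in the input length.
The exponent of $a_1a_n/b$ is optimal under the Strong Exponential Time Hypothesis.

The method has two further consequences, again up to polynomial factors.
The Frobenius number $g$ can be computed in time $(a_1a_n/g)^2$.
Feasibility of an integer program with a fixed number of equations, largest subdeterminant $\Delta$, and a fractional solution of slack $\rho$ can be decided in time $1+\Delta/(1+\rho)$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the {\em Unbounded Subset Sum\/} problem, one is given integers $0<a_1<\dots<a_n$, called {\em items}, and a {\em target\/} $b$, and one looks for nonnegative integers $x_1,\dots,x_n$ with
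\[ a_1x_1+\dots+a_nx_n=b \enspace. \]
This is integer programming with a single equation, and it is NP-complete~\cite{schrijver}.
If the items have greatest common divisor~$1$, then all large targets have a representation, and the largest one that has none is the {\em Frobenius number\/}~$g$.
Schur's bound gives $g<a_1a_n$ (see~\cite{brauer}).
Erd\H{o}s and Graham~\cite{erdos:graham} showed that many items force a smaller value:
\begin{equation}\label{eq:eg}
g\le 2a_{n-1}\lfloor a_n/n\rfloor-a_n \enspace,
\end{equation}
and a theorem of Dixmier~\cite{dixmier} implies $g<a_n^2/(n-1)$.

Above these bounds there is nothing to decide, but a representation still has to be found.
For Schur's bound, the Euclidean algorithm suffices.
The proof of~\eqref{eq:eg}, on the other hand, applies Kneser's addition theorem to subsets of a group whose order is exponential in the input length, and it yields no efficient algorithm.
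Aggarwal, Joux, Santha, and W\k{e}grzycki~\cite{ajsw} raised the question of the complexity of the search problem in this {\em total regime}.
They gave a polynomial algorithm under a hypothesis of Erd\H{o}s--Graham type, which can however be stronger than~\eqref{eq:eg} by a factor of almost~$n$.
The known pseudo-polynomial algorithms~\cite{nijenhuis,jansen:rohwedder,klein} do not cover the remaining range, since their time bounds are at least linear in~$a_1$ however large the target is.

We give a polynomial algorithm for the whole Erd\H{o}s--Graham range.
It is a special case of a bound valid for all instances: Unbounded Subset Sum can be solved deterministically in time
\[ \Big(1+\frac{a_1a_n}{b}\Big)\cdot \ell^{O(1)} \enspace, \]
where $\ell$ is the binary length of the input (Theorem~\ref{thm:uss}).
The problem thus stays polynomial when $b$ lies below Schur's bound by any polynomial factor, although a solution need no longer exist.
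For $b$ close to $a_n$ we recover the classical dependence on~$a_1$.
We also show that $a_1a_n/b$ cannot be replaced by a smaller power of itself unless the Strong Exponential Time Hypothesis (SETH) fails.

We work modulo the smallest item, so that the candidate solutions form a coset of an integer lattice of index~$a_1$.
As in Lenstra's algorithm~\cite{lenstra}, we either round a fractional solution or find a direction in which the feasible region is flat.
The key point is that, in an integer lattice, this alternative can be decided with only a polynomial loss by solving shortest vector problems of rank $O(\log(2+a_1a_n/b))$, whatever the number of items.
Moreover, one flat direction is enough: it leaves polynomially many slices, and a dynamic program solves each slice without any recursion.

Two other problems yield to the same approach.
Computing $g$ is NP-hard~\cite{ramirez}, and polynomial for fixed~$n$~\cite{kannan}.
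We compute it in time $(a_1a_n/g)^2\ell^{O(1)}$, hence in polynomial time whenever Schur's bound is tight up to a polynomial factor (Theorem~\ref{thm:frobenius}).
For systems $Ax=b$, $x\ge0$, polynomial algorithms are known when some fractional solution has all its entries somewhat larger than the largest subdeterminant~$\Delta$ of~$A$~\cite{gmp}.
For a fixed number of equations, we lower this threshold to $\Delta/\ell^{O(1)}$ and allow upper bounds on the variables (Theorem~\ref{thm:ilp}).

Section~\ref{sec:prelim} recalls the tools we need.
Section~\ref{sec:flat} establishes the alternative between rounding and flatness, and Section~\ref{sec:slice} describes the dynamic program.
We combine them in Section~\ref{sec:targets}, which also contains the lower bound.
Sections~\ref{sec:frobenius} and~\ref{sec:ilp} treat Frobenius numbers and systems of equations, and Section~\ref{sec:discussion} compares our results with earlier ones.

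\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

We write $\IN=\{0,1,2,\dots\}$, $e_j$ for the $j$th unit vector, and $\norm{\cdot}$ and $\norm{\cdot}_1$ for the Euclidean norm and the sum norm.
All algorithms are deterministic and take rational inputs in binary.
A running time is $\Os(T)$ if it is at most $T\ell^{O(1)}$, where $\ell$ is the input length and the exponent is an absolute constant.
An algorithm {\em solves\/} a system if it returns a solution or correctly reports that there is none.

We freely use the fact that linear programs and Hermite and Smith normal forms are computable in polynomial time~\cite{schrijver}.
In particular, we can solve linear equations over~$\IZ$, compute bases of sums and intersections of lattices, compute canonical representatives of cosets, and list the elements of a finite quotient in polynomial time per element.

\subsection{Lattices}

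A {\em lattice\/} is a finitely generated subgroup $\Lambda$ of $\IQ^d$, given by a basis.
We denote its determinant by $\det\Lambda$, with $\det\{0\}=1$, and the length of its shortest nonzero vector by $\lambda_1(\Lambda)$.
Its {\em dual\/} is
\[ \Lambda^*=\{y\in\spn\Lambda \mid y\cdot v\in\IZ \text{ for all } v\in\Lambda\}\enspace. \]
An {\em integer lattice of index $N$\/} is a subgroup $L\subseteq\IZ^d$ with $|\IZ^d/L|=N$.
The first two of the following facts are classical (see, e.g.,~\cite{micciancio:goldwasser}).

\begin{enumerate}
\item[(L1)] (Minkowski) If $\Lambda$ has rank $r\ge1$, then $\lambda_1(\Lambda)\le\sqrt r\,(\det\Lambda)^{1/r}$.
Since $\det\Lambda^*=1/\det\Lambda$, it follows that $\lambda_1(\Lambda)\,\lambda_1(\Lambda^*)\le r$.
\item[(L2)] Let $W$ be a subspace spanned by vectors of $\Lambda$, and let $\pi$ be the orthogonal projection onto~$W^\perp$.
Then $\pi(\Lambda)$ is a lattice of determinant $\det\Lambda/\det(\Lambda\cap W)$, and $\pi(\Lambda)^*\subseteq\Lambda^*$.
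\item[(L3)] (Babai~\cite{babai}) Let $v_1,\dots,v_k$ be linearly independent, with Gram--Schmidt vectors $v_1^*,\dots,v_k^*$.
Given $z$ in their span, one can find in polynomial time an integer combination $v$ of the $v_i$ such that $\norm{z-v}^2\le\frac14\sum_i\norm{v_i^*}^2$.
\item[(L4)] (Micciancio and Voulgaris~\cite{micciancio:voulgaris}) A shortest nonzero vector of a lattice of rank $r$ can be found deterministically in time $\Os(2^{2r+o(r)})$, and so in time $\Os(8^r)$.
\end{enumerate}

\subsection{Reduction to a group problem}

Let $L\subseteq\IZ^d$ be an integer lattice of index $N$, let $c$ be a vector of $d$ positive integers, and set $C=\max_jc_j$.
Gomory's {\em group problem\/}~\cite{gomory} asks, for $t\in\IZ^d$, for the value
\[ \opt(t)=\min\{c\cdot x \mid x\in(t+L)\cap\IN^d\}\enspace. \]
The next two lemmas are well known~\cite{gomory,brauer:shockley,nijenhuis}.

\begin{lem}\label{lem:dijkstra}
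We have $\opt(t)<NC$ for all $t$.
Minimizers for all cosets $t+L$ can be computed in total time $\Os(N)$.
\end{lem}
\begin{proof}
Consider the digraph on $\IZ^d/L$ with an arc of weight $c_j$ from $z+L$ to $z+e_j+L$ for all $z$ and~$j$.
It is strongly connected, and $\opt(t)$ is the distance from $L$ to $t+L$.
A shortest path has fewer than $N$ arcs, and Dijkstra's algorithm finds one for every coset.
\end{proof}

In Unbounded Subset Sum, we may assume that $n\ge2$ and $\gcd(a_1,\dots,a_n)=1$.
Indeed, there is no solution unless the greatest common divisor divides $b$, and dividing it out does not increase $a_1a_n/b$.
The {\em associated group problem\/} is then given by
\[ d=n-1\enspace,\qquad c=(a_2,\dots,a_n)\enspace,\qquad L=\{z\in\IZ^d\mid c\cdot z\equiv0 \pmod{a_1}\}\enspace. \]
It has $N=a_1$ and $C=a_n$.

\begin{lem}\label{lem:reduction}
Let $t\in\IZ^d$ satisfy $c\cdot t\equiv b\pmod{a_1}$.
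Then the representations of $b$ correspond to the vectors $x\in(t+L)\cap\IN^d$ with $c\cdot x\le b$.
Moreover, $g+a_1=\max_t\opt(t)$.
\end{lem}
\begin{proof}
A vector $x\in\IN^d$ can be completed by copies of $a_1$ if and only if $b-c\cdot x$ is a nonnegative multiple of~$a_1$.
Hence the largest integer congruent to $c\cdot t$ that has no representation is $\opt(t)-a_1$.
\end{proof}

\section{Frames and Flat Directions}\label{sec:flat}

In this section, we fix an integer lattice $L\subseteq\IZ^d$ of index $N$ and positive rationals $h_1,\dots,h_d$, called {\em side lengths}.
We set
\[ h=\min_jh_j\enspace,\qquad H=\operatorname{diag}(h_1,\dots,h_d)\enspace,\qquad \Lambda=H^{-1}L\enspace. \]
A {\em frame\/} is a sequence of $d$ linearly independent vectors of $\Lambda$ whose Gram--Schmidt vectors have length at most $1/\sqrt d$.
A {\em flat direction\/} is a nonzero vector $y\in L^*$ such that
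\begin{equation}\label{eq:flat}
\sum_{j=1}^d h_j\,|y_j|\le d^2\enspace.
\end{equation}
We show that one of the two can be found in time $\Os(1+N/h)$.
The use of a frame is that it lets us round into any box with the given side lengths.

\begin{lem}\label{lem:round}
Given a frame, $t\in\IZ^d$, and $p\in\IQ^d$, one can find in polynomial time a vector $x\in t+L$ with $|x_j-p_j|\le h_j/2$ for all $j$.
\end{lem}
\begin{proof}
By (L3), we find $v\in\Lambda$ with $\norm{H^{-1}(p-t)-v}\le1/2$.
Take $x=t+Hv$.
\end{proof}

\subsection{A determinant bound}

We identify $\IR^k$ with the span of $e_1,\dots,e_k$.
The following estimate is the place where the integrality of $L$ is used.

\begin{lem}\label{lem:det}
Let $W$ be a subspace of codimension $r$ in $\IR^k$ that is spanned by vectors of $\Lambda$, and let $\pi$ be the orthogonal projection onto $W^\perp$.
Then $\det\pi(\Lambda\cap\IR^k)\le N/h^r$.
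\end{lem}
\begin{proof}
The group $\IZ^k/(L\cap\IR^k)$ embeds in $\IZ^d/L$.
Hence $\Lambda\cap\IR^k$ has rank $k$ and determinant at most $N/(h_1\cdots h_k)$.

Write a basis of $\Lambda\cap W$ as the columns of $H^{-1}X$.
The matrix $X$ is integral, has rank $k-r$, and vanishes outside its first $k$ rows.
So some set $J\subseteq\{1,\dots,k\}$ of $k-r$ rows carries a minor of $X$ of absolute value at least~$1$.
The Cauchy--Binet formula gives $\det(\Lambda\cap W)\ge\prod_{j\in J}h_j^{-1}$.
By (L2),
\[ \det\pi(\Lambda\cap\IR^k)\le N\prod_{j\le k,\ j\notin J}h_j^{-1}\le N/h^r\enspace.\qedhere \]
\end{proof}

\subsection{Deciding the alternative}

The algorithm below makes a single pass of block reduction in the sense of Schnorr~\cite{schnorr}, admitting one new coordinate at each step.
Lemma~\ref{lem:det} guarantees that it cannot get stuck before all coordinates have been admitted.

\begin{thm}\label{thm:alternative}
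If $h\ge64d^2$, then a frame or a flat direction can be found in time $\Os(1+N/h)$.
\end{thm}
\begin{proof}
Let $\beta$ be the least integer such that $\beta\ge2$ and $8^\beta\ge N/h$.
Then $8^\beta\le64(1+N/h)$.

We construct vectors $v_1,v_2,\ldots$ of $\Lambda$ one at a time.
At step $i\in\{1,\dots,d\}$, let $k=\min\{d,i-1+\beta\}$, let $W=\spn(v_1,\dots,v_{i-1})$, and let $\pi$ be the orthogonal projection onto $W^\perp$.
By induction, $v_1,\dots,v_{i-1}$ are linearly independent, lie in $\IR^k$, and have Gram--Schmidt vectors of length at most $1/\sqrt d$.
The lattice
\[ \Lambda'=\pi(\Lambda\cap\IR^k) \]
has rank $r=k-i+1$, with $1\le r\le\min\{\beta,d\}$.
Using (L4), we compute a shortest nonzero vector $w$ of~$\Lambda'$.

Suppose first that $\norm w\le1/\sqrt d$.
We compute $v\in\Lambda\cap\IR^k$ with $\pi(v)=w$.
Since $v-w\in W$, (L3) yields an integer combination $v'$ of $v_1,\dots,v_{i-1}$ with $\norm{v-w-v'}\le1/2$.
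We set $v_i=v-v'$.
Its Gram--Schmidt vector is $w$, so the induction continues.
If this case occurs at all $d$ steps, we obtain a frame.

Suppose now that $\norm w>1/\sqrt d$.
We claim that $k=d$.
Otherwise $r=\beta$, and (L1) and Lemma~\ref{lem:det} give
\[ \norm w\le\sqrt d\,\frac{N^{1/\beta}}{h}\le\sqrt d\,\frac{8h^{1/\beta}}{h}\le\frac{8\sqrt d}{\sqrt h}\le\frac1{\sqrt d}\enspace, \]
a contradiction.
Thus $\Lambda'=\pi(\Lambda)$.
We compute a shortest nonzero vector $\zeta$ of $(\Lambda')^*$.
By (L2), $\zeta\in\Lambda^*=HL^*$, and by (L1), $\norm\zeta\le r/\norm w\le d^{3/2}$.
Hence $\norm\zeta_1\le d^2$, and $y=H^{-1}\zeta$ is a flat direction.

It remains to bound the running time.
We have $\norm{v_i}\le3/2$, so $Hv_i$ is an integer vector whose $j$th entry is at most $2h_j$ in absolute value.
Each step uses only the input and the earlier vectors $v_i$, and therefore handles numbers of polynomial length.
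There are at most $d+1$ calls to (L4), each of rank at most $\beta$.
The total time is $\Os(8^\beta)$.
\end{proof}

\section{Optimizing over a Slice}\label{sec:slice}

A flat direction splits the feasible region into few slices, each defined by one more linear equation.
In this section we optimize over such a slice.
Let $L\subseteq\IZ^d$ be an integer lattice of index $N$, and let $M\in\IQ^{k\times d}$ have rank $k\ge1$.
The {\em signature\/} of $z\in\IZ^d$ is the pair $(z+L,Mz)$.
Define
\[ S(L,M)=\frac{N}{\det(ML)}\sum_{|J|=k}|\det M_J|\enspace, \]
where $M_J$ denotes the submatrix of $M$ with column set $J$.

\subsection{Counting signatures}

\begin{lem}\label{lem:count}
For all $p\in\IR^k$ and $\lambda\ge0$, the vectors $z\in\IZ^d$ with $Mz\in p+M[0,\lambda]^d$ have at most $(\lambda+1)^kS(L,M)$ distinct signatures.
\end{lem}
\begin{proof}
The zonotope $Z=M[0,1]^d$ has volume $V=\sum_J|\det M_J|$ (see~\cite{shephard}).
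Its translates by the lattice $M\IZ^d$ cover $\IR^k$, so it contains a measurable fundamental domain of that lattice.
The translates of this domain by the admissible values $Mz$ are disjoint and lie in $p+(\lambda+1)Z$.
Hence there are at most $(\lambda+1)^kV/\det(M\IZ^d)$ such values.

The number of signatures with a given value $Mz$ is
\[ [\IZ^d\cap\ker M:L\cap\ker M]=\frac{N}{[M\IZ^d:ML]}=\frac{N\det(M\IZ^d)}{\det(ML)}\enspace. \]
The lemma follows by multiplying the two counts.
\end{proof}

If $M$ consists of a single nonzero row $y\in L^*$, then $ML$ is a nonzero subgroup of $\IZ$, and so
\begin{equation}\label{eq:onerow}
S(L,y)\le N\norm y_1\enspace.
\end{equation}
In this case $M[0,\lambda]^d$ is an interval of length $\lambda\norm y_1$, which gives:

\begin{cor}\label{cor:count}
Let $y\in L^*$ be nonzero.
The vectors $z\in\IZ^d$ for which $y\cdot z$ lies in a given interval of length $\theta$ have at most $N(\theta+\norm y_1)$ distinct signatures $(z+L,y\cdot z)$.
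\end{cor}

\subsection{Constructing solutions digit by digit}

We now build a solution from its most significant digits downwards.
This kind of scaling is standard; we follow the halving algorithms of Jansen and Rohwedder~\cite{jansen:rohwedder} and of Chan and He~\cite{chan:he}.
What matters here is that the size of the tables is governed by Lemma~\ref{lem:count}.

\begin{lem}\label{lem:dp}
Given $L$, $M$, vectors $c,t\in\IZ^d$, $u\in\IN^d$, and $s\in\IQ^k$, the problem
\[ \min\{c\cdot x\mid x\in t+L,\ Mx=s,\ 0\le x\le u\} \]
can be solved to optimality in time $\Os\big(1+5^kS(L,M)\big)$.
\end{lem}
\begin{proof}
For a positive integer $U$, let $\nu\in\{1,2\}$ have the parity of $U$.
Then
\[ \{0,\dots,U\}=\{0,\dots,\nu\}+2\cdot\{0,\dots,(U-\nu)/2\}\enspace. \]
Iterating, we obtain polynomially many bounds $\nu_{ij}\in\{0,1,2\}$ such that the integer vectors $x$ with $0\le x\le u$ are exactly the sums
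\[ x=\sum_{i\ge0}\sum_{j=1}^d2^i\xi_{ij}\,e_j\qquad\text{with } \xi_{ij}\in\{0,\dots,\nu_{ij}\}\enspace. \]
We process the positions $(i,j)$ by decreasing $i$.
A {\em partial sum\/} is a sum of the above form over the positions processed so far.
After position $(i,j)$, call a partial sum $x'$ {\em viable\/} if
\[ s-Mx'\in2^iM[0,4]^d\enspace. \]
Viability depends only on the signature of $x'$ and can be tested by linear programming.
All partial sums of a feasible $x$ are viable, because the remaining positions add less than $4\cdot2^i$ to each coordinate.

The algorithm maintains a table of partial sums, initially $\{0\}$.
At each position it extends every entry by every allowed digit, discards the sums that are not viable, and keeps one sum of least cost for each signature.
Fix an optimal solution $x$, if there is one, together with its digits.
By induction, after each position the table contains a partial sum with the same signature as that of $x$ and no larger cost.
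So the final entry with signature $(t+L,s)$ exists if and only if the problem is feasible, and it is then optimal.

After position $(i,j)$, every entry has the form $2^iz$ with $z\in\IZ^d$ and $Mz\in2^{-i}s-M[0,4]^d$.
This set is a translate of $M[0,4]^d$, and the signature of $z$ determines that of $2^iz$.
By Lemma~\ref{lem:count}, the table has at most $5^kS(L,M)$ entries.
\end{proof}

\section{Large Targets}\label{sec:targets}

We now combine the two previous sections, first for an arbitrary group problem and then for Unbounded Subset Sum.

\subsection{The group problem}

For a {\em budget\/} $B>0$, we use the side lengths
\begin{equation}\label{eq:sides}
h_j=\frac{B}{d\,c_j}\enspace,\qquad\text{so that}\qquad h=\frac{B}{d\,C}\enspace.
\end{equation}

\begin{lem}\label{lem:budget}
For the side lengths~\eqref{eq:sides}, the following statements hold.
\begin{enumerate}
\item[(i)] Given a frame and $t\in\IZ^d$, one finds in polynomial time an $x\in(t+L)\cap\IN^d$ with $c\cdot x\le B$.
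\item[(ii)] A flat direction $y$ satisfies $\norm y_1\le d^3C/B$, and $|y\cdot x|\le d^3\,(c\cdot x)/B$ for all $x\in\IN^d$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), apply Lemma~\ref{lem:round} with $p_j=h_j/2$.
We get $0\le x_j\le h_j$, and so $c\cdot x\le B$.
For (ii), observe that~\eqref{eq:flat} reads $\sum_j|y_j|/c_j\le d^3/B$.
Both inequalities follow.
\end{proof}

\begin{thm}\label{thm:group}
Given $L$, $c$, $t$, and $B>0$, the system $x\in(t+L)\cap\IN^d$, $c\cdot x\le B$ can be solved in time $\Os(1+NC/B)$.
\end{thm}
\begin{proof}
If $h<64d^2$, then $N\le64d^3\,NC/B$, and Lemma~\ref{lem:dijkstra} suffices.
Otherwise we apply Theorem~\ref{thm:alternative}, which takes time $\Os(1+NC/B)$.
If it returns a frame, we conclude by Lemma~\ref{lem:budget}(i).

Suppose that it returns a flat direction $y$.
Every solution $x$ satisfies $y\cdot x\in y\cdot t+\IZ$, because $y\in L^*$, and $|y\cdot x|\le d^3$, by Lemma~\ref{lem:budget}(ii).
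This leaves at most $2d^3+1$ possible values $s$ of $y\cdot x$.
For each of them, we apply Lemma~\ref{lem:dp} with $M=y$ and $u_j=\lfloor B/c_j\rfloor$, and compare the optimum with $B$.
By~\eqref{eq:onerow} and Lemma~\ref{lem:budget}(ii), we have $S(L,y)\le d^3NC/B$, which gives the stated time.
\end{proof}

\subsection{Unbounded Subset Sum}

\begin{thm}\label{thm:uss}
Unbounded Subset Sum with items $a_1<\dots<a_n$ and target $b\ge1$ can be solved in time $\Os(1+a_1a_n/b)$.
\end{thm}
\begin{proof}
Form the associated group problem, and compute $t$ with $c\cdot t\equiv b\pmod{a_1}$ by the Euclidean algorithm.
By Lemma~\ref{lem:reduction}, it suffices to apply Theorem~\ref{thm:group} with $B=b$.
\end{proof}

\begin{cor}\label{cor:eg}
For every constant $\gamma$, Unbounded Subset Sum can be solved in polynomial time on the instances with $b\ge a_1a_n/\ell^{\gamma}$.
In particular, let $n\ge2$ and $\gcd(a_1,\dots,a_n)=1$.
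If the target $b\ge1$ exceeds the Erd\H{o}s--Graham bound~\eqref{eq:eg}, or if $b\ge a_n^2/(n-1)$, then a representation of $b$ can be found in polynomial time.
\end{cor}
\begin{proof}
Only the case of the bound~\eqref{eq:eg} needs an argument.
If $a_1<2n$, we use Lemma~\ref{lem:dijkstra}.
Otherwise, $a_n\ge n$ implies $\lfloor a_n/n\rfloor\ge a_n/(2n)$, and so $b>a_n(a_1/n-1)\ge a_1a_n/(2n)$.
\end{proof}

\subsection{A matching lower bound}

In the $k$-SUM problem, one is given sets $Z_1,\dots,Z_k\subseteq\{0,\dots,T\}$ of total size $n$, and asks whether $T=z_1+\dots+z_k$ for some $z_i\in Z_i$.
Abboud, Bringmann, Hermelin, and Shabtay~\cite{abhs} proved that, under SETH, there are no constants $\varepsilon>0$ and $\gamma$ such that $k$-SUM can be solved in time $O(T^{1-\varepsilon}n^{\gamma})$ for every fixed~$k$.
Jansen and Rohwedder~\cite{jansen:rohwedder} transferred this bound to unbounded variables.
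We use an encoding of the same kind, and then pad the instance to make the target large.

\begin{thm}\label{thm:lower}
Let $0<\varepsilon,\alpha<1$.
Under SETH, Unbounded Subset Sum cannot be decided in time $\Os\big((1+a_1a_n/b)^{1-\varepsilon}\big)$, even on the instances with $b\ge a_n^{2-\alpha}$.
\end{thm}
\begin{proof}
Take an instance of $k$-SUM with $k,T\ge2$, and set $Q=kT+1$ and $R=k2^k$.
For each $i$ and each $z\in Z_i$, create the number $w=z+Q2^{i-1}+QR$.
Let
\[ s=T+Q(2^k-1)+kQR\enspace. \]
Each $w$ satisfies $QR\le w<QR+Q2^k\le s$.
Since $kQR\le s<(k+1)QR$ and $(k-1)2^k<R$, a sum of numbers $w$ that equals $s$ has exactly $k$ terms.
Their parts $z$ add up to less than $Q$, and hence to $T$.
Their $k$ powers of two then add up to $2^k-1$, which forces each $i$ to occur once.
So $s$ is a sum of numbers $w$, with repetitions allowed, if and only if the $k$-SUM instance is solvable.

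Now let $q=(8s)^{\lceil1/\alpha\rceil}\ge k$ and $P=qs+1$.
Take as items $P$ and all the numbers $P+w$, and let $b=qP+s$.
A representation of $b$ has at most $q$ terms, so their parts $w$ add up to less than $P$, and hence to $s$.
Conversely, a representation of $s$ yields one of $b$ by adding $q-k$ copies of $P$.

The largest item $a_{\max}$ lies between $q$ and $2P$, so that
\[ a_{\max}^2/b\le4P/q\le8s\le a_{\max}^{\alpha}\enspace. \]
The instance is thus of the required kind.
For fixed $k$ we have $s=O(T)$ and $\ell=O(n\log T)$.
An algorithm as in the statement would therefore solve $k$-SUM in time $O(T^{1-\varepsilon/2}n^\gamma)$ with $\gamma$ independent of $k$, contradicting SETH.
\end{proof}

\section{Large Frobenius Numbers}\label{sec:frobenius}

\subsection{Outline of the proof}

By Lemma~\ref{lem:reduction}, computing $g$ amounts to maximizing $\opt(t)$ over $a_1$ cosets, which are too many to inspect.
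We first find a flat direction $y$ for a budget that is at least half of the maximum.
We then show that, outside a small window of values of $y\cdot x$, the optimal cost is linear along certain arithmetic progressions.
It remains to inspect the window and a few points of each progression.

\subsection{Eventual periodicity of the optimal cost}

Consider a group problem and a vector $y\in L^*$ with $y\cdot L=\IZ$.
Let $\Gamma=\IZ^d/(L\cap y^\perp)$ be the group of signatures.
We write $e_j$ also for the image of $e_j$ in $\Gamma$, and $y(\gamma)$ for the value of $y$ on $\gamma\in\Gamma$.
Set
\[ Y=\norm y_1\enspace,\qquad\kappa=NY\enspace,\qquad\sigma=2\kappa Y\enspace. \]
Since $N\IZ^d\subseteq L$, the vector $Ny$ is integral, and so $\kappa\ge1$.
Let $f(\gamma)$ be the least cost $c\cdot x$ of a vector $x\in\IN^d$ with image $\gamma$, or $\infty$ if there is none.

If $y$ has a positive entry, let $p$ be an index that maximizes $y_j/c_j$; otherwise, $f(\gamma)=\infty$ whenever $y(\gamma)>0$.
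If $y$ has a negative entry, let $q$ be an index that minimizes $y_j/c_j$; otherwise, $f(\gamma)=\infty$ whenever $y(\gamma)<0$.
Statements about an undefined index are to be omitted.

The next proof removes zero-sum collections modulo one element of best ratio, and compensates by repeating that element.
This exchange goes back to Gomory~\cite{gomory}.
Charron-Bost, F\"ugger, and Nowak~\cite{cfn} use it in the same way, with a critical closed path as the repeated element, to bound the onset of periodicity in max-plus systems.

\begin{lem}\label{lem:periodic}
The subgroups $\IZ e_p$ and $\IZ e_q$ have index at most $2\kappa$ in $\Gamma$.
Furthermore,
\begin{align*}
f(\gamma+e_p)&=f(\gamma)+c_p\qquad\text{if } y(\gamma)\ge\sigma\enspace,\\
f(\gamma+e_q)&=f(\gamma)+c_q\qquad\text{if } y(\gamma)\le-\sigma\enspace.
\end{align*}
\end{lem}
\begin{proof}
By symmetry, we only consider $p$.
Every coset of $\IZ e_p$ contains an element whose $y$-value lies in $[0,y_p]$.
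By Corollary~\ref{cor:count}, the index $D$ of $\IZ e_p$ is at most $N(y_p+Y)\le2\kappa$.

Clearly $f(\gamma+e_p)\le f(\gamma)+c_p$.
For the converse, we may assume that $f(\gamma+e_p)$ is finite.
Consider the vectors $x\in\IZ^d$ with image $\gamma+e_p$ such that $c\cdot x\le f(\gamma+e_p)$ and $x_j\ge0$ for all $j\ne p$; the entry $x_p$ may be negative.
Choose one that minimizes $\sum_{j\ne p}x_j$.

We claim that this sum is less than $D$.
Otherwise, list each $e_j$ with $j\neq p$ exactly $x_j$ times.
Two prefix sums of the list agree in $\Gamma/\IZ e_p$.
Their difference is a nonzero vector $z\in\IN^d$ with $z_p=0$ and $z_j\le x_j$ for $j\ne p$, whose image is $me_p$ for some $m\in\IZ$.
By the choice of $p$,
\[ c\cdot z\ge\frac{c_p}{y_p}\,(y\cdot z)=mc_p\enspace. \]
Then $x-z+me_p$ contradicts the minimality of $x$.

It follows that $y_px_p\ge y(\gamma)+y_p-DY\ge y_p$, i.e., $x_p\ge1$.
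So $x-e_p$ lies in $\IN^d$ and has image~$\gamma$, which gives $f(\gamma)\le f(\gamma+e_p)-c_p$.
\end{proof}

\begin{lem}\label{lem:evaluate}
After a precomputation of time $\Os(\kappa^2)$, any value $f(\gamma)$ can be computed in polynomial time.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:count}, the window $\Omega=\{\gamma\in\Gamma\mid|y(\gamma)|\le\sigma+Y\}$ has $O(\kappa^2)$ elements.

Let $x\in\IN^d$ have its image in $\Omega$, and order its unit summands as follows.
Those with $y_j=0$ come first.
As long as summands of both signs remain, take one with $y_j>0$ if the current $y$-value is at most $0$, and one with $y_j<0$ otherwise.
The $y$-value stays in $[-Y,Y]$ during this phase, and afterwards moves monotonically to $y\cdot x$.
So all prefix sums lie in $\Omega$.

Hence Dijkstra's algorithm on $\Omega$, with arcs $\gamma\to\gamma+e_j$ of weight $c_j$, computes $f$ on $\Omega$.
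Any other value is either infinite because $p$ or $q$ is undefined, or reduces by Lemma~\ref{lem:periodic} to a value on~$\Omega$ after subtracting a multiple of $e_p$ or $e_q$.
\end{proof}

\subsection{Maximizing over all cosets}

\begin{thm}\label{thm:frobenius}
Let $2\le a_1<\dots<a_n$ have greatest common divisor $1$.
Their Frobenius number $g$ can be computed in time $\Os\big((a_1a_n/g)^2\big)$.
\end{thm}
\begin{proof}
We compute $F=\max_t\opt(t)=g+a_1$ in the associated group problem.
Let $K=NC/F$.
By Lemma~\ref{lem:dijkstra}, $1\le K\le a_1a_n/g$.

We try the budgets $B=NC/2,\ NC/4,\ \dots$ with the side lengths~\eqref{eq:sides}, maintaining the invariant $F\le2B$.
It implies $NC/B\le2K$.
If $h<64d^2$, then $N\le128d^3K$, and we finish by Lemma~\ref{lem:dijkstra}.
Otherwise we apply Theorem~\ref{thm:alternative}, in time $\Os(K)$.
If it returns a frame, then $F\le B$ by Lemma~\ref{lem:budget}(i), and we pass to the next budget.
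There are $O(\log N)$ rounds.

We may therefore assume that we have a flat direction $y$ for a budget $B\ge F/2$.
Dividing $y$ by a positive integer, we arrange that $y\cdot L=\IZ$; this preserves~\eqref{eq:flat}.
By Lemma~\ref{lem:budget}(ii), $\kappa\le2d^3K$, and every $x\in\IN^d$ of cost at most $F$ satisfies $|y\cdot x|\le2d^3$.

The image of $L$ in $\Gamma$ is generated by an element $\omega$ with $y(\omega)=1$.
So each coset of $L$ has exactly one lift $\gamma\in\Gamma$ with $0\le y(\gamma)<1$, and its other lifts are the $\gamma+i\omega$ with $i\in\IZ$.
Consequently,
\[ F=\max_{0\le y(\gamma)<1}\Phi(\gamma)\qquad\text{where}\qquad\Phi(\gamma)=\min_{|i|\le2d^3+1}f(\gamma+i\omega)\enspace. \]
After the precomputation of Lemma~\ref{lem:evaluate}, we can evaluate $\Phi$ in polynomial time.

Call $\gamma$ {\em regular\/} if $\sigma\le y(\gamma)\le1-\sigma$.
By Corollary~\ref{cor:count}, only $O(\kappa^2)$ elements with $0\le y(\gamma)<1$ are not regular.
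We list them, using a decomposition of $\Gamma$ as the product of $\IZ$ and a finite group, and evaluate $\Phi$ on each.

By Lemma~\ref{lem:periodic}, the subgroup $\Gamma'=\IZ e_p\cap\IZ e_q$ has index at most $4\kappa^2$.
It has a generator $\tau=\mu e_p=-\nu e_q$ with $\mu,\nu\ge1$.
The regular elements of a coset of $\Gamma'$, if there are any, form a progression $\gamma_0+j\tau$ with $0\le j\le j_0$.
For regular $\gamma$, we have $y(\gamma+i\omega)\ge\sigma$ if $i\ge0$, and $y(\gamma+i\omega)\le-\sigma$ if $i<0$.
Lemma~\ref{lem:periodic} therefore gives
\[ \Phi(\gamma_0+j\tau)=\min\{\phi_++j\mu c_p\ ,\ \phi_--j\nu c_q\}\enspace, \]
where $\phi_+$ and $\phi_-$ are the minima of $f(\gamma_0+i\omega)$ over the nonnegative and the negative $i$ with $|i|\le2d^3+1$.
An undefined index corresponds to an infinite term.
This function of $j$ attains its maximum at $0$, at $j_0$, or at an integer next to the crossing point of the two lines.
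Each of the $O(\kappa^2)$ cosets is thus treated in polynomial time.
\end{proof}

\begin{cor}
For every constant $\gamma$, one can in polynomial time either compute $g$ or conclude that $g<a_1a_n/\ell^\gamma$.
\end{cor}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:frobenius} for the time it needs when $a_1a_n/g\le\ell^\gamma$.
\end{proof}

\section{Extension to Systems of Equations}\label{sec:ilp}

Let $A\in\IZ^{m\times n}$ have rank $m$, with $1\le m<n$, and let $\Delta$ be the largest absolute value of its $m\times m$ minors.
For $b\in\IZ^m$ and $u\in(\IN\cup\{\infty\})^n$, let
\[ P=\{x\in\IR^n\mid Ax=b,\ 0\le x\le u\}\enspace. \]
The {\em slack\/} of a point $x\in P$ is $\min_j\min\{x_j,u_j-x_j\}$.
To apply Theorem~\ref{thm:alternative}, we first approximate $P$ by a box.

\begin{lem}\label{lem:box}
Let $u$ be finite, and let a point $x^1\in P$ of slack at least $\rho>0$ be given.
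In time $\Os(n^m)$, one can compute a point $x^\circ\in P$, numbers $r_1,\dots,r_n\ge\rho$, and a partition of $\{1,\dots,n\}$ into sets $I$ and $J$ such that $A_I$ is invertible and
\begin{enumerate}
\item[(i)] every $x\in P$ satisfies $|x_j-x^\circ_j|\le r_j$ for all $j$;
\item[(ii)] every $x\in\IR^n$ with $Ax=b$ and $|x_j-x^\circ_j|\le r_j/(4n^2)$ for all $j\in J$ belongs to $P$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x^{j,+}$ and $x^{j,-}$ maximize and minimize $x_j$ over $P$.
Set
\[ r_j=\max\{\rho\,,\ x^{j,+}_j-x^{j,-}_j\}\enspace,\qquad x^\circ=\frac12x^1+\frac1{4n}\sum_{j=1}^n(x^{j,+}+x^{j,-})\enspace. \]
Then $x^\circ\in P$, and (i) holds.
The contributions of $x^1$ and $x^{j,+}$ show that $x^\circ_j\ge r_j/(4n)$.
Likewise, those of $x^1$ and $x^{j,-}$ show that $u_j-x^\circ_j\ge r_j/(4n)$.

Choose the $m$-element set $I$ that maximizes $|\det A_I|\prod_{i\in I}r_i$.
By Cramer's rule, the $(i,j)$ entry of $A_I^{-1}A_J$ has absolute value at most $r_i/r_j$.
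For $x$ as in (ii), we have $x_I-x_I^\circ=-A_I^{-1}A_J(x_J-x_J^\circ)$.
Hence $|x_i-x^\circ_i|\le r_i/(4n)$ for every index $i$, and so $x\in P$.
\end{proof}

\begin{thm}\label{thm:ilp}
If $P$ contains a point of slack at least $\rho\ge0$, then the system $x\in P\cap\IZ^n$ can be solved in time
\[ \Os\Big(n^{O(m)}\cdot\Big(1+\frac{\Delta}{1+\rho}\Big)\Big)\enspace. \]
\end{thm}
\begin{proof}
We compute $\Delta$ by enumeration.
We may replace $\rho$ by the largest number in $[0,\Delta]$ for which the hypothesis holds.
A linear program yields this number and a corresponding point $x^1$.
If $P$ has an integer point, then it has one of polynomial length~\cite[Section~17.1]{schrijver}.
So we may replace the infinite bounds $u_j$ by integers of polynomial length, large enough to preserve both integer feasibility and the slack $\rho$ of $x^1$.

If $\rho<128n^4$, we apply Lemma~\ref{lem:dp} with the lattice $\IZ^n$ and $M=A$.
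This suffices, because $S(\IZ^n,A)\le n^m\Delta$.

Assume now that $\rho\ge128n^4$, and apply Lemma~\ref{lem:box}.
We may assume that $Ax=b$ has a solution $x^0\in\IZ^n$.
The lattice
\[ L=\{z\in\IZ^J\mid A_Jz\in A_I\IZ^I\} \]
has index at most $|\det A_I|\le\Delta$ in $\IZ^J$, and $x\mapsto x_J$ is a bijection from the integer solutions of $Ax=b$ onto $x^0_J+L$.
For $j\in J$, take the side length $h_j=r_j/(2n^2)$.
Then $h\ge\rho/(2n^2)\ge64n^2$, so Theorem~\ref{thm:alternative} applies and takes time $\Os(1+\Delta/\rho)$.
If it returns a frame, then Lemma~\ref{lem:round} and Lemma~\ref{lem:box}(ii) yield an integer point of $P$.

Suppose that it returns a flat direction $y$, which we extend by zeros on $I$.
By~\eqref{eq:flat},
\[ \sum_jr_j|y_j|\le2n^4\enspace,\qquad\text{and so}\qquad\norm y_1\le2n^4/\rho\enspace. \]
Every integer point $x$ of $P$ satisfies $y\cdot x\in y\cdot x^0+\IZ$ and, by Lemma~\ref{lem:box}(i), $|y\cdot(x-x^\circ)|\le2n^4$.
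This leaves at most $4n^4+1$ values of $y\cdot x$.
For each of them, we apply Lemma~\ref{lem:dp} with the lattice $\IZ^n$ and the matrix $M$ obtained by appending the row $y$ to $A$.

It remains to bound $S(\IZ^n,M)$.
The vector $y$ maps $\IZ^n\cap\ker A$ onto a nonzero subgroup $\eta\IZ$ of~$\IZ$, with $\eta\ge1$.
Hence $M$ has rank $m+1$, and $\det(M\IZ^n)=\eta\det(A\IZ^n)\ge1$.
Expansion along the last row bounds each maximal minor of $M$ by $\Delta\norm y_1$.
Therefore $S(\IZ^n,M)\le2n^{m+5}\Delta/\rho$, and the theorem follows.
\end{proof}

\begin{cor}\label{cor:ilp}
For all constants $m$ and $\gamma$, the system $x\in P\cap\IZ^n$ can be solved in polynomial time whenever $P$ contains a point of slack at least $\Delta/\ell^\gamma$.
\end{cor}

\section{Discussion}\label{sec:discussion}

We close with a comparison to earlier algorithms and two direct applications.

\subsection{Relation to previous work}

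\subsubsection{Aggarwal, Joux, Santha, and W\k{e}grzycki}

The closest earlier work is~\cite{ajsw}.
Its algorithm for Unbounded Subset Sum requires $b\ge a_i^2/(i-1)$ for all indices $i>k$, and its running time has a factor at least exponential in $k$.\footnote{This condition is quoted from memory. It serves only for comparison, and none of our proofs relies on~\cite{ajsw}.}
Dixmier's bound is the single inequality for $i=n$.
The difference is largest when the items have comparable sizes.
If $a_n\le2a_1$, then the inequality for $i=k+1$ already requires $b\ge a_n^2/(4k)$, whereas solutions exist from $b=a_n^2/(n-1)$ on.
Corollary~\ref{cor:eg} covers all these targets, as well as targets that are smaller by any polynomial factor.

\subsubsection{Nijenhuis, Jansen and Rohwedder, and Klein}

The shortest path algorithm of Nijenhuis~\cite{nijenhuis} solves Unbounded Subset Sum and computes $g$ in time $\Os(a_1)$.
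Jansen and Rohwedder~\cite{jansen:rohwedder} solve the first problem in time almost linear in $a_n$, and Klein~\cite{klein} does so for both.
Time almost linear in the largest item has recently been reached for ordinary Subset Sum as well~\cite{cmz}.
Theorem~\ref{thm:uss} improves on $\Os(a_1)$ by the factor $b/a_n$, until the time becomes polynomial.
Theorem~\ref{thm:frobenius} improves on it once $g$ exceeds $a_n\sqrt{a_1}$.
We have not optimized the polynomial factors, so these comparisons concern items that are large relative to their number.

\subsubsection{Lenstra, and Aardal and Lenstra}

Branching along a flat direction is due to H.~W.~Lenstra~\cite{lenstra}.
For knapsack equations whose coefficient vector is nearly parallel to a small integer vector, its effect was analyzed by Aardal and A.~K.~Lenstra~\cite{aardal:lenstra} and by Krishnamoorthy and Pataki~\cite{krishnamoorthy:pataki}.
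Ducas and van Woerden~\cite{ducas:woerden}, among others, observed that basis reduction performs better on integer lattices of small determinant.
Theorem~\ref{thm:alternative} ties the block size to the ratio $N/h$, and obtains a polynomial width in every dimension.

\subsubsection{Gribanov, Malyshev, and Pardalos}

Aliev and Henk~\cite{aliev:henk} introduced the {\em diagonal Frobenius number}, the least slack that guarantees a nonnegative integer solution of $Ax=b$ for $b\in A\IZ^n$.
Their bound was improved in~\cite{ajsw}.
Gribanov, Malyshev, and Pardalos~\cite{gmp} then obtained $\Delta+O(\log m)$, and a polynomial algorithm for slack $\Delta+O(\sqrt m\log m)$.
Their algorithm is polynomial in $m$ too, which ours is not.
For fixed $m$, Corollary~\ref{cor:ilp} goes below their threshold by any polynomial factor, and Theorem~\ref{thm:ilp} interpolates between this range and the known running times almost linear in $\Delta$ (see the survey in~\cite{gmp}).

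\subsection{Distances in abelian Cayley digraphs}

A finite abelian group $G$, given as a product of cyclic groups together with $d$ generators, has the form $\IZ^d/L$.
With $c=(1,\dots,1)$, the value $\opt(t)$ is the distance $\delta$ from $0$ to $t$ in the Cayley digraph.
Let $\delta\ge1$.
Halving the budget in Theorem~\ref{thm:group} until it fails, and then using binary search, involves only budgets of at least $\delta/2$.
So $\delta$, and the multiplicities of the generators along a shortest path, can be computed in time $\Os(|G|/\delta)$.

\subsection{Bounded multiplicities}

Suppose that item $a_j$ may be used at most $u_j$ times, and let $\Sigma=\sum_ja_ju_j$ and $0\le b\le\Sigma$.
Set
\[ \rho=\min\Big\{\frac{\min_ju_j}{2}\ ,\ \frac{b}{na_n}\ ,\ \frac{\Sigma-b}{na_n}\Big\}\enspace. \]
On the box $\prod_j[\rho,u_j-\rho]$, the form $\sum_ja_jx_j$ takes the value $b$.
For $n\ge2$, Theorem~\ref{thm:ilp} with $m=1$ therefore solves the instance in time $\Os(1+a_n/(1+\rho))$.
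In particular, Bounded Subset Sum is polynomial when all multiplicities are at least $a_n/\ell^{O(1)}$ and the target is at distance at least $a_n^2/\ell^{O(1)}$ from both $0$ and $\Sigma$.

\end{document}
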